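# On the balance of total energy for three-dimensional flows of incompressible heat-conducting fluids with variable density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Navier–Stokes–Fourier system for an incompressible fluid whose density is merely measurable and lies between two positive constants. The fluid fills a bounded Lipschitz domain in $\mathbb R^3$ and adheres to the boundary. The viscous stress derives from a convex potential of quadratic growth that depends on the density and the temperature, which covers Newtonian and Bingham fluids. For large data of finite energy we construct a global weak solution that satisfies the local balance of total energy as an equation, up to the boundary. The pressure is only known to be a distribution in time. We show that its product with the velocity is nevertheless well defined for every weak solution and is stable under weak convergence. The proof rests on a Morrey estimate for the Stokes resolvent with a rough density, uniform in the resolvent parameter.

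## 1 Introduction

In three dimensions, the heat produced by viscous friction is not known to be compact along sequences of weak solutions. For homogeneous incompressible fluids the remedy is to work with the conservation law for the total energy. This paper makes that law available for fluids of variable density.

**Formulation of the problem.** Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $T>0$ and $Q=(0,T)\times\Omega$. We look for a density $\varrho$, a velocity $u$, a pressure $p$, a viscous stress $S$ and a temperature $\theta$ such that, in $Q$,

$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad \operatorname{div}u=0,\tag{1}$$
$$\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)-\operatorname{div}S+\nabla p=0,\tag{2}$$
$$\partial_t(\varrho E)+\operatorname{div}\big(\varrho Eu+pu-Su-\kappa(\varrho,\theta)\nabla\theta\big)=0.\tag{3}$$

Here $E=\frac12|u|^2+\theta$, the heat capacity being normalized to one. The boundary and initial conditions are

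$$u=0,\quad \kappa\nabla\theta\cdot n=0\ \text{ on }\partial\Omega,\qquad(\varrho,u,\theta)(0)=(\varrho_0,u_0,\theta_0).\tag{4}$$

The stress is linked to the symmetric velocity gradient $Du$ by

$$S\in\partial\Phi(\varrho,\theta,Du),\tag{5}$$

where the subdifferential refers to the last variable. The model case is

$$\Phi(\varrho,\theta,D)=\nu\,\big((|D|-\tau_1)^+\big)^2+\tau_2|D|,$$

with $\nu,\tau_1,\tau_2$ depending on $(\varrho,\theta)$. The choice $\tau_1=\tau_2=0$ gives a Newtonian fluid and $\tau_1=0$ a Bingham fluid. For $\tau_1\tau_2=0$ one obtains the activated fluids of Maringová and Žabenský [12].

For smooth solutions of (1) and (2), equation (3) is equivalent to

$$\partial_t(\varrho\theta)+\operatorname{div}(\varrho\theta u-\kappa\nabla\theta)=S:Du.\tag{6}$$

Weak limits of approximate solutions are only known to satisfy (6) with "$\ge$". Equation (3) supplies the missing information: any excess heat appears exactly where kinetic energy is lost.

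**Result.** We prove that (1)–(5) has a global weak solution for large data (Theorem 4). It satisfies (3) as an equation up to the boundary, together with the internal energy and entropy inequalities. The density need not have any regularity, and the ratio of its bounds is arbitrary.

The difficulty is the flux $pu$. The pressure has the form $p=p_0+\partial_t\psi$ with functions $p_0$ and $\psi$, so it cannot be multiplied by $u$ pointwise. Let $p_\varepsilon$ be its mollification in time. Theorem 3 states that $p_\varepsilon u$ converges in distributions for every weak solution of (1), (2) in the energy class, whatever the stress $S\in L^2(Q)$ is. The limit does not depend on the mollifier and is stable under weak convergence of solutions. We do not prove that $p$ is integrable or that (6) holds with equality, and vacuum is excluded.

**Discussion.** The isothermal theory of inhomogeneous fluids is presented in Simon [16] and Lions [11], and the heat-conducting problem is proposed in [11]. The use of (3) in place of (6) is due to Feireisl and Málek [7], for constant density and periodic boundary conditions. Bulíček, Feireisl and Málek [4] extended it to Navier's slip, and [12] to temperature-activated fluids with threshold slip. These works construct an integrable pressure, using that $\partial_tu$ is orthogonal to gradients and that gradients are admissible test functions. The first property fails for $\partial_t(\varrho u)$. The second fails for no-slip walls; see Wolf [17] for the resulting pressure decomposition and [5] for a recent account of this obstacle.

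For variable density we know of two kinds of results. Frehse, Málek and Růžička [8] and Matejczyk and Wróblewska-Kamińska [13] require the dissipation to grow at least like $|Du|^{11/5}$. Then $u$ is an admissible test function, but Newtonian fluids are excluded. Yu and Zuo [19] treat Newtonian fluids and allow vacuum, but replace the energy equation by an inequality in (6) and a global energy inequality. We are not aware of an earlier existence theorem for (1)–(4) with a Newtonian stress.

To define $\partial_t\psi\,u$, each factor should carry half a time derivative, as in Young's integral [18]. The viscous term provides exactly this much regularity in $L^2$, but the convective term provides less. We approximate $u$ by resolvents of the Stokes operator weighted with the current density. The convective part of their time derivatives turns out to be bounded in $L^1(0,T;L^{6/5})$, with a small gain. By duality, this follows from a Morrey estimate with exponent larger than one. On large scales the resolvent problem reduces to Darcy's law, a scalar equation, and De Giorgi's theorem supplies that exponent. We transfer it by the compactness method of Avellaneda and Lin [2] and a div–curl argument as in H-convergence [14]. A periodic large-scale theory for Darcy's law is in Shen [15].

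**Paper arrangement.** Section 2 contains notation, known tools and hypotheses, and Section 3 the two theorems. Section 4 studies the resolvent approximation and constructs $pu$. Section 5 proves existence. The Morrey estimate is proved in the Appendix.

## 2 Preliminaries

The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and integrals without a domain are over $\Omega$. Let $H$ and $V$ be the closures of the smooth, compactly supported solenoidal fields in $L^2(\Omega)$ and $W^{1,2}(\Omega)$. The space $V$ is normed by $\|\nabla\cdot\|_2$, and its elements are extended by zero to $\mathbb R^3$. Our convention is $(u\otimes v):\nabla w=u\cdot(v\cdot\nabla w)$. We fix $0<\varrho_*\le\varrho^*$ and $\theta_*>0$. A *density* is a measurable function with values in $[\varrho_*,\varrho^*]$.

We use Bogovskii's operator [9, Section III.3]. It is a linear map $\mathcal B$, bounded from $L^q(\Omega)$ to $W_0^{1,q}(\Omega)$ for all $1<q<\infty$, with $\operatorname{div}\mathcal Bb=b-|\Omega|^{-1}\int b$. On a domain that is star-shaped with respect to a ball, its norm is bounded in terms of $q$, the diameter and the radius of the ball. By Sobolev's embedding, the adjoint is bounded as a map

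$$\mathcal B^*:W^{-1,2}\to L^2,\qquad \mathcal B^*:L^{6/5}\to L^2,\qquad\mathcal B^*:L^2\to L^6.\tag{7}$$

Both $\mathcal B$ and $\mathcal B^*$ are compact on $L^2$.

We also use the DiPerna–Lions stability theorem [11, Theorem 2.4]. Let densities $\varrho^k$ solve the continuity equation with velocities $v^k\rightharpoonup v$ in $L^2(0,T;V)$, and let their initial values converge in $L^1(\Omega)$. Then $\varrho^k$ converges in $C([0,T];L^q(\Omega))$, for every $q<\infty$, to the solution of the limit problem.

**Assumption 1.** The functions $\Phi(r,s,D)\ge0$ and $\kappa(r,s)$ are continuous in $r\in[\varrho_*,\varrho^*]$, $s\ge\theta_*$ and $D\in\mathbb R^{3\times3}_{\rm sym}$. The potential $\Phi$ is convex in $D$ and vanishes at $D=0$. There are $c_0,c_1,c_2>0$ with

$$c_1|D|^2-c_0\le\Phi(r,s,D)\le c_2|D|^2+c_0,\qquad c_1\le\kappa(r,s)\le c_2 .$$

To treat solutions and their approximations together, we allow the transporting velocity to differ from $u$.

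**Definition 2.** A *flow* is a quadruple $(\varrho,u,v,S)$ consisting of a density $\varrho\in C([0,T];L^2(\Omega))$ and fields

$$u,v\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad S\in L^2(Q),$$

such that, in $\mathcal D'(0,T)$ and for all $\xi\in W^{1,3/2}(\Omega)$ and $w\in V$,

$$\frac d{dt}\int\varrho\xi=\int\varrho v\cdot\nabla\xi,\qquad \frac d{dt}\int\varrho u\cdot w=\int(\varrho u\otimes v-S):\nabla w.\tag{8}$$

A family of flows is *bounded* if $u,v,S$ are bounded in these spaces.

The *pressure* of a flow is $p=p_0+\partial_t\psi$, where

$$\int p_0\,b=\int(S-\varrho u\otimes v):\nabla\mathcal Bb\quad\text{for all }b\in L^{2}(\Omega),\qquad\psi=\mathcal B^*(\varrho u).\tag{9}$$

Since $u,v\in L^{10/3}(Q)$, we have $p_0\in L^{5/3}(Q)$. For $w\in W^{1,2}_0(\Omega)$ the field $w-\mathcal B\operatorname{div}w$ belongs to $V$. Hence

$$\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes v)-\operatorname{div}S+\nabla p=0\quad\text{in }\mathcal D'(Q),$$

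and $p$ is the usual pressure, normalized to have zero mean.

## 3 The result

Let $\eta\in C_c^\infty(-1,1)$ be non-negative with integral one. Put $\eta_\varepsilon(t)=\varepsilon^{-1}\eta(t/\varepsilon)$ and $p_\varepsilon=\eta_\varepsilon*p$, with convolution in time.

**Theorem 3.** *Let $Y\in C_c^\infty((0,T)\times\overline\Omega;\mathbb R^3)$.*

*(i) For every flow, the limit*
$$\langle pu,Y\rangle:=\lim_{\varepsilon\to0}\int_Qp_\varepsilon\,u\cdot Y\tag{10}$$
*exists and does not depend on $\eta$. It equals $\int_Qpu\cdot Y$ if $p\in L^{10/7}(Q)$.*

*(ii) Let $(\varrho^k,u^k,v^k,S^k)$ be a bounded sequence of flows. Suppose that $\varrho^k\to\varrho$ in $C([0,T];L^2(\Omega))$ and $(u^k,v^k,S^k)\rightharpoonup(u,v,S)$ in $L^2(Q)$. Then the limit is a flow and $\langle p^ku^k,Y\rangle\to\langle pu,Y\rangle$.*

For $0\le\lambda\le1$, let $\beta_\lambda$ be a primitive of $\theta^{-\lambda}$.

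**Theorem 4.** *Let Assumption 1 hold. Let $\varrho_0$ be a density, $u_0\in H$, and $\theta_0\in L^1(\Omega)$ with $\theta_0\ge\theta_*$. Then there are a flow $(\varrho,u,u,S)$ and a function*
$$\theta\in L^\infty(0,T;L^1(\Omega))\cap\bigcap_{1\le q<5/4}L^q(0,T;W^{1,q}(\Omega)),\qquad\theta\ge\theta_*,$$
*such that (5) holds a.e. in $Q$ and, with $\kappa=\kappa(\varrho,\theta)$,*

$$\int_Q\Big(\varrho E(\partial_t\varphi+u\cdot\nabla\varphi)-(Su+\kappa\nabla\theta)\cdot\nabla\varphi\Big)+\langle pu,\nabla\varphi\rangle=0\tag{11}$$

*for all $\varphi\in C_c^\infty((0,T)\times\overline\Omega)$. For all $\lambda\in[0,1]$ and all non-negative $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$,*

$$\begin{aligned}\int_Q\Big(\kappa\nabla\beta_\lambda(\theta)\cdot\nabla\varphi&-\varrho\beta_\lambda(\theta)(\partial_t\varphi+u\cdot\nabla\varphi)\Big)-\int\varrho_0\beta_\lambda(\theta_0)\varphi(0)\\&\ge\int_Q\Big(\frac{S:Du}{\theta^\lambda}+\lambda\kappa\frac{|\nabla\theta|^2}{\theta^{1+\lambda}}\Big)\varphi .\end{aligned}\tag{12}$$

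*Finally, $\varrho(0)=\varrho_0$, the energy $\int\varrho E$ equals its initial value for a.e. $t$, and*

$$\operatorname*{ess\,lim}_{t\to0+}\big(\|u(t)-u_0\|_2+\|\theta(t)-\theta_0\|_1\big)=0.\tag{13}$$

The case $\lambda=1$ of (12) is the entropy inequality, and $\lambda=0$ is the inequality in (6). Combining the latter with (11) gives the local kinetic energy inequality

$$\partial_t\big(\tfrac12\varrho|u|^2\big)+\operatorname{div}\big(\tfrac12\varrho|u|^2u+pu-Su\big)+S:Du\le0 .$$

## 4 Resolvent approximations and the work of the pressure

Let $\varrho$ be a density on $\Omega$, $j\ge0$ an integer and $\ell=2^{-j}$. Define $L_j:V\to V^*$ and $R_j:H\to V$ by

$$\langle L_jz,w\rangle=\int\big(\varrho z\cdot w+\ell^2\nabla z:\nabla w\big),\qquad R_ju=L_j^{-1}(\varrho u).$$

Constants depend on the density only through $\varrho_*$ and $\varrho^*$, unless stated otherwise.

**Lemma 5.** *Let $u\in V$ and $z_j=R_ju$. Then $\|z_j\|_2\le C\|u\|_2$ and*

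$$\int\big(\varrho|u-z_j|^2+\ell^2|\nabla z_j|^2\big)\le\ell^2\|\nabla u\|_2^2,\qquad\|\varrho(u-z_j)\|_{V^*}\le\ell^2\|\nabla u\|_2,\tag{14}$$
$$\sum_{j\ge0}4^j\|u-z_j\|_2^2\le C\|\nabla u\|_2^2.\tag{15}$$

*Proof.* The field $z_j$ minimizes the integral in (14) over $V$. Comparison with $u$ and with $0$ gives the first estimate in (14) and the $L^2$ bound. The second estimate follows from $\int\varrho(u-z_j)\cdot w=\ell^2\int\nabla z_j:\nabla w$.

For (15), expand $u$ in eigenfunctions of the form $\int\nabla z:\nabla w$ with respect to the scalar product $\int\varrho z\cdot w$ on $H$. On the eigenspace of $\mu>0$, the operator $1-R_j$ is multiplication by $x_j/(1+x_j)$, where $x_j=4^{-j}\mu$. It remains to note that

$$\sum_j\frac{4^jx_j^2}{(1+x_j)^2}=\mu\sum_j\frac{x_j}{(1+x_j)^2}\le C\mu .\qquad\square$$

**Lemma 6.** *There are $\alpha\in(0,\frac12)$ and $C$, depending only on $\Omega,\varrho_*,\varrho^*$, such that $w=L_j^{-1}g$ satisfies*

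$$\int_{B_r(x)}\big(|w|^2+\ell^2|\nabla w|^2\big)\le Cr^{1+2\alpha}\|g\|_6^2$$

*for all $g\in L^6(\Omega)$, $x\in\mathbb R^3$ and $r\ge\ell$.*

The proof is given in the Appendix.

For the rest of this section, $(\varrho,u,v,S)$ ranges over a bounded family of flows, and constants may depend on the bound. We form $L_j$ and $R_j$ with the density $\varrho(t)$ and set

$$z_j=R_ju,\qquad\psi_j=\mathcal B^*(\varrho z_j),$$
$$N=1+\|\nabla u\|_2+\|\nabla v\|_2+\|S\|_2,\qquad G_j=N^{2-\alpha}+2^{-\alpha j}N^2 .$$

The function $N$ is bounded in $L^2(0,T)$.

**Lemma 7.** *For each $j$, the fields $z_j$ are bounded in $W^{1,4/3}(0,T;V)$. The velocities $u$ are relatively compact in $L^q(Q)$ for $q<10/3$. Moreover,*

$$\partial_tz_j=a_j+b_j,\qquad\partial_t\psi_j=\mathcal B^*(\varrho a_j)+\pi_j,$$

*where, for a.e. $t$,*

$$\sum_{j\ge0}4^{-j}\|a_j\|_2^2\le CN^2,\qquad\|b_j\|_{6/5}+\|\pi_j\|_2\le CG_j.\tag{16}$$

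*Proof.* By interpolation, $\|v\|_3\le CN^{1/2}$ and $\|u\|_4+\|v\|_4+\|z_j\|_4\le CN^{3/4}$. Thus (8) gives $\|\partial_t(\varrho u)\|_{V^*}\le CN^{3/2}$. It also shows that $t\mapsto L_j$ is absolutely continuous in operator norm, with

$$\langle(\partial_tL_j)z,w\rangle=\int\varrho v\cdot\nabla(z\cdot w),\qquad\|\partial_tL_j\|\le C\|v\|_3 .$$

Since $\|L_j^{-1}\|\le4^j$, we may differentiate $L_jz_j=\varrho u$. We obtain $\|\partial_tz_j\|_V\le C4^jN^{3/2}$ and

$$\langle L_j\partial_tz_j,w\rangle=-\int S:\nabla w+\int\varrho(u-z_j)\cdot(v\cdot\nabla w)-\int\varrho w\cdot(v\cdot\nabla z_j).\tag{17}$$

This proves the first claim. In particular, the $z_j$ are relatively compact in $L^2(Q)$ for fixed $j$. As $\|u-z_j\|_{L^2(Q)}\le C2^{-j}$ and $u$ is bounded in $L^{10/3}(Q)$, the second claim follows.

*The viscous part.* Define $a_j$ by $\langle L_ja_j,w\rangle=-\int S:\nabla w$. Let $y\in V$ solve $\int\nabla y:\nabla w=-\int S:\nabla w$ for all $w\in V$. Then $\|\nabla y\|_2\le N$ and $a_j=4^j(y-R_jy)$, so (15) yields the first estimate in (16).

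*The convective part.* Put $b_j=\partial_tz_j-a_j$. Let $\|g\|_6=1$ and $w=L_j^{-1}g$. By (17) and the symmetry of $L_j$,

$$\Big|\int b_j\cdot g\Big|\le\varrho^*\int|v|\,F,\qquad F:=|u-z_j||\nabla w|+|w||\nabla z_j| .$$

Let $m$ be the measure $(|w|^2+\ell^2|\nabla w|^2)\,dx$. Let $v_i$ be the function obtained by averaging $v$ over the dyadic cubes of side $2^{-i}$, and put $v_{-1}=0$. For $0\le i\le j$, Lemma 6 gives $m(P)\le C2^{2i(1-\alpha)}|P|$ on each such cube $P$. Poincaré's inequality gives $\|v_i-v_{i-1}\|_{L^2(\mathbb R^3)}\le C\min\{1,2^{-i}N\}$. Therefore

$$\|v_j\|_{L^2(m)}\le C\sum_{i=0}^j2^{i(1-\alpha)}\min\{1,2^{-i}N\}\le CN^{1-\alpha},$$

and by (14),

$$\int|v_j|F\le\big(\ell^{-1}\|u-z_j\|_2+\|\nabla z_j\|_2\big)\|v_j\|_{L^2(m)}\le CN^{2-\alpha}.$$

For the remainder $v-v_j$ we work on the dyadic cubes $P$ of side $\ell$. There

$$\|v-v_j\|_{L^6(P)}\le C\|\nabla v\|_{L^2(P)},\qquad\|f\|_{L^3(P)}^2\le C\big(\ell^{-1}\|f\|_{L^2(P)}^2+\ell\|\nabla f\|_{L^2(P)}^2\big).$$

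Lemma 6 and (14) then imply

$$\|w\|_{L^3(P)}+\ell^{1/2}\|\nabla w\|_{L^2(P)}\le C\ell^\alpha,\qquad\sum_P\|u-z_j\|_{L^3(P)}^2\le C\ell N^2 .$$

Hölder's inequality on each cube, followed by summation, gives

$$\int|v-v_j|F\le C\ell^\alpha\sum_P\|\nabla v\|_{L^2(P)}\big(\ell^{-1/2}\|u-z_j\|_{L^3(P)}+\|\nabla z_j\|_{L^2(P)}\big)\le C\ell^\alpha N^2 .$$

Hence $\|b_j\|_{6/5}\le CG_j$.

*The pressure potential.* The product rule gives $\pi_j=\mathcal B^*(\varrho b_j+z_j\partial_t\varrho)$. For $f\in W^{1,2}_0(\Omega)$,

$$|\langle z_j\partial_t\varrho,f\rangle|=\Big|\int\varrho v\cdot\nabla(z_j\cdot f)\Big|\le C\big(\|v\|_3\|\nabla z_j\|_2+\|v\|_4\|z_j\|_4\big)\|\nabla f\|_2 .$$

The bracket is at most $CN^{3/2}\le CG_j$, and (7) finishes the proof. $\square$

*Proof of Theorem 3.* Consider a bounded family of flows whose densities $\varrho(t)$ all lie in a compact set $\mathcal K\subset L^2(\Omega)$ of densities. A single flow is such a family, and so is the sequence in (ii). We show that the limit (10) exists uniformly on the family. Constants may now depend on $Y$ and $\mathcal K$.

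*Step 1.* For every $\delta>0$ there is $C_\delta$ such that, for all $f\in H$, $\varrho\in\mathcal K$ and $t$,

$$\|\mathcal B(f\cdot Y(t))\|_2+\|\mathcal B^*(\varrho f)\|_2\le\delta\|f\|_2+C_\delta\|\varrho f\|_{V^*}.\tag{18}$$

Otherwise there are $f_n,\varrho_n,t_n$ with $\|f_n\|_2=1$ and $\varrho_nf_n\to0$ in $V^*$ for which the left-hand side exceeds $\delta$. Along a subsequence, $t_n$ converges, $\varrho_n\to\varrho$ in $L^2$ and $f_n\rightharpoonup f$ in $H$. Then $\int\varrho f\cdot w=0$ for all $w\in V$, so $f=0$. Thus $f_n\cdot Y(t_n)$ and $\varrho_nf_n$ tend weakly to zero in $L^2$. This contradicts the compactness of $\mathcal B$ and $\mathcal B^*$.

*Step 2.* Fix $s_0>0$ such that $Y$ vanishes for $t\notin(2s_0,T-2s_0)$. For $|s|\le s_0$ write $\tilde f(t)=f(t-s)$, and put

$$I_j(s)=\int_Q\partial_t\tilde\psi_j\;z_j\cdot Y,\qquad d_j=z_{j+1}-z_j .$$

Since $\psi_{j+1}-\psi_j=\mathcal B^*(\varrho d_j)$, Lemma 7 and an integration by parts in time give

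$$\begin{aligned}I_{j+1}(s)-I_j(s)={}&\int_Q\Big(\tilde\varrho\,\tilde a_{j+1}\cdot\mathcal B(d_j\cdot Y)-\mathcal B^*(\tilde\varrho\tilde d_j)\,a_j\cdot Y\Big)\\&+\int_Q\Big(\tilde\pi_{j+1}\,d_j\cdot Y-\mathcal B^*(\tilde\varrho\tilde d_j)\,(b_j\cdot Y+z_j\cdot\partial_tY)\Big).\end{aligned}$$

We have $\|\varrho d_j\|_{V^*}\le C4^{-j}N$ by (14), and $\|a_j\|_2\le C2^jN$ by (16). By (18), the spatial integral in the first line is bounded by

$$C\delta\big(\|\tilde a_{j+1}\|_2\|d_j\|_2+\|a_j\|_2\|\tilde d_j\|_2\big)+C_\delta2^{-j}N\tilde N .$$

The bracket sums over $j$ to at most $CN\tilde N$, by (15), (16) and the Cauchy–Schwarz inequality.

For the second line we use (7), (16) and $\|d_j\|_2\le C\min\{1,(2^{-j}N)^\alpha\}$. Its spatial integral is bounded by

$$C\big(\tilde G_j\|d_j\|_2+G_j\|\tilde d_j\|_2\big)\le C2^{-\alpha j}(N^2+\tilde N^2).$$

Altogether,

$$\sum_{j\ge J}|I_{j+1}(s)-I_j(s)|\le C\delta+C_\delta2^{-\alpha J},$$

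with $C$ independent of $\delta$. So $I_j(s)$ converges to a limit $I(s)$, uniformly in $s$ and on the family.

*Step 3.* For fixed $j$, Lemma 7 bounds $\partial_t\psi_j$ in $L^1(0,T;L^2)$ and $z_j$ in $C^{1/4}([0,T];V)$. Moving the shift onto $z_j\cdot Y$, we see that the functions $I_j$ are equicontinuous over the family. By Step 2, so are the functions $I$. Since $z_j\to u$ and $\psi_j\to\psi$ in $L^2(Q)$, we have for $\varepsilon\le s_0$

$$\int_Q(\eta_\varepsilon'*\psi)\,u\cdot Y=\lim_{j\to\infty}\int_{\mathbb R}\eta_\varepsilon(s)I_j(s)\,ds=\int_{\mathbb R}\eta_\varepsilon(s)I(s)\,ds .$$

This tends to $I(0)$ uniformly on the family. Likewise $\int_Q(\eta_\varepsilon*p_0)\,u\cdot Y\to\int_Qp_0u\cdot Y$ uniformly, because $p_0$ is bounded in $L^{5/3}(Q)$ and $u$ is relatively compact in $L^{5/2}(Q)$. Thus

$$\langle pu,Y\rangle=I(0)+\int_Qp_0u\cdot Y,$$

which does not involve $\eta$. The last assertion of (i) follows from $u\in L^{10/3}(Q)$.

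In the setting of (ii), Lemma 7 gives $u^k\to u$ in $L^{5/2}(Q)$. Hence (8) and (9) pass to the limit, and $\int_Qp^k_\varepsilon u^k\cdot Y\to\int_Qp_\varepsilon u\cdot Y$ for each small $\varepsilon$. The uniformity in $k$ allows us to interchange the two limits. $\square$

## 5 Proof of Theorem 4

We decouple the equations by a retarded mollification, as in [6]. For $k\in\mathbb N$ we use four regularizations.

- $M_k$ is convolution in time with a smooth probability density supported in $(1/k,2/k)$.
- $J_k$ is the averaging operator of a finite partition of $\Omega$ into sets of positive measure and diameter at most $1/k$.
- $\Pi_ku=\sum_{n\le k}\big(\int u\cdot e_n\big)e_n^k$. Here $e_n$ are the orthonormal Stokes eigenfunctions, and $e^k_n\in C_c^\infty(\Omega)$ are solenoidal with $\|e_n^k-e_n\|_V\le1/k$. These operators are uniformly bounded on $H$ and on $V$, and tend strongly to the identity.
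- $\Phi_k(r,s,D)=\min_B\{\Phi(r,s,B)+k|D-B|^2\}$. This function is continuous, convex in $D$, and has a $2k$-Lipschitz gradient in $D$. It satisfies Assumption 1 with constants independent of $k$. It increases to $\Phi$, locally uniformly by Dini's theorem.

Choose smooth densities $\varrho_0^k\to\varrho_0$ in $L^2$, fields $u_0^k\in V$ with $u_0^k\to u_0$ in $H$, and smooth $\theta_0^k\ge\theta_*$ with $\theta_0^k\to\theta_0$ in $L^1$. Extend the unknowns to $t<0$ by these values, and set

$$v^k=\Pi_kM_ku^k,\qquad\kappa^k=M_k[\kappa(\varrho^k,\theta^k)],\qquad\Phi^k(\cdot,D)=M_k[\Phi_k(\varrho^k,\theta^k,D)].$$

The approximate problem consists of the boundary conditions in (4) and

$$\begin{aligned}&\partial_t\varrho^k+v^k\cdot\nabla\varrho^k=0,\qquad\operatorname{div}u^k=0,\qquad S^k=\partial_D\Phi^k(\cdot,Du^k),\\&\varrho^k(\partial_tu^k+v^k\cdot\nabla u^k)-\operatorname{div}S^k+\nabla p^k=0,\\&\varrho^k(\partial_t\theta^k+v^k\cdot\nabla\theta^k)-\operatorname{div}(\kappa^k\nabla\theta^k)=J_k(S^k:Du^k).\end{aligned}\tag{19}$$

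**Lemma 8.** *Problem (19) has a solution with a smooth density $\varrho^k$ and*

$$u^k,\theta^k\in W^{1,2}(0,T;L^2)\cap L^\infty(0,T;W^{1,2}),\qquad p^k\in L^2(Q),\qquad\theta^k\ge\theta_* .$$

*Its kinetic energy is non-increasing and its total energy is constant. The quadruples $(\varrho^k,u^k,v^k,S^k)$ form a bounded sequence of flows with pressures $p^k$. The temperatures are bounded in $L^\infty(0,T;L^1)$ and in $L^q(Q)$ for $q<5/3$. Their gradients are bounded in $L^q(Q)$ for $q<5/4$.*

*Proof.* We proceed on successive time intervals of length $1/k$. On each of them, $v^k$, $\kappa^k$ and $\Phi^k$ are determined by the past. The field $v^k$ is smooth and compactly supported in $\Omega$, so $\varrho^k$ is given by characteristics.

The momentum equation is then a monotone problem with a Lipschitz nonlinearity, and $|\partial_t\Phi^k|\le C_k(1+|D|^2)$. Its Galerkin approximations satisfy

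$$\int\varrho^k|\partial_tu|^2+\frac d{dt}\int\Phi^k(\cdot,Du)=\int(\partial_t\Phi^k)(\cdot,Du)-\int\varrho^k(v^k\cdot\nabla u)\cdot\partial_tu .$$

Korn's and Gronwall's inequalities bound them in $W^{1,2}(H)\cap L^\infty(V)$, and Minty's argument yields $u^k$. Formula (9) becomes

$$\int p^kb=\int\varrho^k(\partial_tu^k+v^k\cdot\nabla u^k)\cdot\mathcal Bb+\int S^k:\nabla\mathcal Bb ,$$

so $p^k\in L^2(Q)$. The heat equation is linear, with a bounded source and a conductivity that is Lipschitz in time. It is solved in the same way. The source is non-negative because $S^k:Du^k\ge\Phi^k(\cdot,Du^k)$. Testing with $\min\{\theta^k-\theta_*,0\}$ therefore gives $\theta^k\ge\theta_*$.

Testing the last two equations with $u^k$ and $1$, we find

$$-\frac d{dt}\int\tfrac12\varrho^k|u^k|^2=\int S^k:Du^k=\frac d{dt}\int\varrho^k\theta^k .$$

Convexity and quadratic growth imply $|S^k|\le C(1+|Du^k|)$. Together with coercivity, this bounds the flows and bounds $\theta^k$ in $L^\infty(0,T;L^1)$. The test function $(\theta^k)^{-\lambda}$ gives

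$$\int_Q(\theta^k)^{-1-\lambda}|\nabla\theta^k|^2\le C_\lambda\qquad(0<\lambda\le1).$$

Thus $(\theta^k)^{(1-\lambda)/2}$ is bounded in $L^\infty(L^2)\cap L^2(W^{1,2})\subset L^{10/3}(Q)$. The remaining bounds follow by taking $\lambda$ small and using Hölder's inequality, as in [3]. $\square$

**Convergence.** We pass to subsequences without relabelling. By Lemma 7,

$$u^k\to u\ \text{ in }L^q(Q)\text{ for }q<\tfrac{10}3,\qquad u^k\rightharpoonup u\ \text{ in }L^2(0,T;V),\qquad S^k\rightharpoonup S\ \text{ in }L^2(Q).$$

Hence $v^k\to u$ in the same senses, and $\varrho^k\to\varrho$ in $C([0,T];L^q)$ for $q<\infty$. So $(\varrho,u,u,S)$ is a flow. It has $\varrho(0)=\varrho_0$, and its momentum takes the initial value $\varrho_0u_0$ in $V^*$.

The spatial translations of $\varrho^k\theta^k$ are equicontinuous in $L^1_{\rm loc}(Q)$. Indeed, $\nabla\theta^k$ is bounded in $L^1$, $\theta^k$ is bounded in $L^{3/2}$, and $\varrho^k$ converges in $L^3$. By (19), each fixed spatial mollification of $\varrho^k\theta^k$ is bounded in $W^{1,1}_{\rm loc}(Q)$. Thus $\varrho^k\theta^k$ is relatively compact in $L^1_{\rm loc}(Q)$, and we may assume

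$$\theta^k\to\theta\ \text{ a.e. and in }L^q(Q)\text{ for }q<\tfrac53,\qquad\nabla\theta^k\rightharpoonup\nabla\theta\ \text{ in }L^q(Q)\text{ for }q<\tfrac54 .$$

From now on we suppress the arguments $\varrho,\theta$ of $\Phi$ and $\kappa$. For each fixed $D$ we have $\Phi^k(D)\to\Phi(D)$ in $L^1(Q)$, and likewise $\kappa^k\to\kappa$. By a diagonal argument and convexity, we may assume that at a.e. point of $Q$ we have $\kappa^k\to\kappa$ and $\Phi^k\to\Phi$ locally uniformly in $D$. By uniform coercivity, the convex conjugates $(\Phi^k)^*$ converge pointwise to $\Phi^*$ and have uniformly quadratic growth.

**Lower semicontinuity of the dissipation.** As in [12], the pointwise convergence of the parameters is what allows the constitutive relation to vary with $k$. We use the relation in Fenchel's form, as in [1]. If $0\le\omega^k\le C$ and $\omega^k\to\omega$ in measure on $Q$, then

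$$\liminf_{k\to\infty}\int_Q\omega^kS^k:Du^k\ge\int_Q\omega\big(\Phi(Du)+\Phi^*(S)\big).\tag{20}$$

To see this, let $A\in\partial\Phi(Du)$ and $B\in\partial\Phi^*(S)$ be the elements of least norm. They belong to $L^2(Q)$, and

$$S^k:Du^k=\Phi^k(Du^k)+(\Phi^k)^*(S^k)\ge A:Du^k-(\Phi^k)^*(A)+S^k:B-\Phi^k(B).$$

The right-hand side converges weakly in $L^1(Q)$ to $\Phi(Du)+\Phi^*(S)$, which proves (20).

**Constitutive relation.** The velocity is not an admissible test function in the limit equation. Where [12] truncates a velocity difference, we truncate the kinetic energy of the small scales. Fix $j$, let $z^k=R_ju^k$ be formed with $\varrho^k$, and put

$$K^k=\frac12\int\varrho^ku^k\cdot(u^k-z^k)=\frac12\int\big(\varrho^k|u^k-z^k|^2+\ell^2|\nabla z^k|^2\big).$$

The derivative of $\int\varrho^ku^k\cdot z^k$ equals $2\langle\partial_t(\varrho^ku^k),z^k\rangle-\langle(\partial_tL_j)z^k,z^k\rangle$. Hence (8) and the kinetic energy identity give

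$$\frac{dK^k}{dt}+\int S^k:D(u^k-z^k)=-\int\varrho^k(u^k-z^k)\cdot(v^k\cdot\nabla z^k).\tag{21}$$

With $N$ as in Section 4, we have

$$\|u^k-z^k\|_3\le C(K^k)^{1/4}N^{1/2},\qquad\|v^k\|_6\le CN,\qquad\|\nabla z^k\|_2\le C(K^k)^{1/4}\ell^{-1/2}N^{1/2}.$$

So the right-hand side of (21) is at most $C(K^k/\ell)^{1/2}N^2$. Multiply (21) by $\omega_j^k=(1-\ell^{-3/2}K^k)^+$ and integrate in time. The first term contributes at most $\ell^{3/2}$ in absolute value, and therefore

$$\int_Q\omega_j^kS^k:Du^k\le\int_Q\omega^k_jS^k:Dz^k+C\ell^{1/4}.$$

Let $z_j=R_ju$ be formed with $\varrho$. The operator $L_j$ of $\varrho^k$ maps $z^k-z_j$ to $\varrho^ku^k-\varrho u-(\varrho^k-\varrho)z_j$, which tends to zero in $L^2(Q)$. Thus $z^k\to z_j$ in $L^2(0,T;V)$, and $\omega^k_j$ converges in measure to the corresponding weight $\omega_j$ of the limit flow. By (20),

$$\int_Q\omega_j\big(\Phi(Du)+\Phi^*(S)\big)\le\int_Q\omega_jS:Dz_j+C2^{-j/4}.$$

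By (14) we have $1\ge\omega_j\ge1-\frac12\ell^{1/2}\|\nabla u\|_2^2$, and $z_j\rightharpoonup u$ in $L^2(0,T;V)$. Letting $j\to\infty$ gives

$$\int_Q\big(\Phi(Du)+\Phi^*(S)-S:Du\big)\le0 .$$

The integrand is non-negative, so it vanishes a.e. This is (5).

**Balance of total energy.** Let $\varphi\in C_c^\infty((0,T)\times\overline\Omega)$ and $E^k=\frac12|u^k|^2+\theta^k$. Test the momentum equation in (19) with $\varphi u^k$ and the heat equation with $\varphi$. The sum is

$$\int_Q\Big(\varrho^kE^k(\partial_t\varphi+v^k\cdot\nabla\varphi)+(p^ku^k-S^ku^k-\kappa^k\nabla\theta^k)\cdot\nabla\varphi\Big)=\int_QS^k:Du^k\,(\varphi-J_k\varphi).$$

The right-hand side is $O(1/k)$. By Theorem 3,

$$\int_Qp^ku^k\cdot\nabla\varphi=\langle p^ku^k,\nabla\varphi\rangle\to\langle pu,\nabla\varphi\rangle .$$

The other terms converge because $3<\frac{10}3$ and $\frac35+\frac3{10}<1$. This proves (11). The strong convergences also show that, for a.e. $t$,

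$$\int\varrho E(t)=\int\varrho_0\big(\tfrac12|u_0|^2+\theta_0\big),\qquad\int\varrho|u|^2(t)\le\int\varrho_0|u_0|^2.\tag{22}$$

**Internal energy and entropy inequalities.** Test the heat equation with $(\theta^k)^{-\lambda}\varphi$. The terms corresponding to the left-hand side of (12) converge. The source term equals

$$\int_QS^k:Du^k\;J_k\big((\theta^k)^{-\lambda}\varphi\big),$$

and (20) applies to it with $\omega=\theta^{-\lambda}\varphi$. For $\lambda>0$, the fields $(\kappa^k\varphi)^{1/2}(\theta^k)^{-(1+\lambda)/2}\nabla\theta^k$ converge weakly in $L^2(Q)$ to the corresponding expression in $\theta$. Lower semicontinuity of the norm now yields (12).

**Initial conditions.** We follow the argument used in [4, 12]. Below, $t\to0$ outside a null set.

Any weak limit point $\bar u\in H$ of $u(t)$ satisfies $\int\varrho_0(\bar u-u_0)\cdot w=0$ for all $w\in V$, so $\bar u=u_0$. Since $\varrho(t)\to\varrho_0$ boundedly in measure, the inequality in (22) gives $u(t)\to u_0$ in $L^2$. The identity in (22) then gives $\int\varrho\theta(t)\to\int\varrho_0\theta_0$.

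Inequality (12) with $\lambda=\frac12$ implies

$$\liminf_{t\to0}\int\varrho(t)\sqrt{\theta(t)}\,\xi\ge\int\varrho_0\sqrt{\theta_0}\,\xi$$

for smooth $\xi\ge0$. As $\sqrt\theta\in L^\infty(0,T;L^2)$, this extends to $\xi=\sqrt{\theta_0}$. Expanding the square, we obtain $\int\varrho(t)\big(\sqrt{\theta(t)}-\sqrt{\theta_0}\big)^2\to0$. This proves (13) and completes the proof of Theorem 4. $\square$

## 6 Appendix

We prove Lemma 6. Extend $g$ by zero and, for $x\in\overline\Omega$, write

$$\mathcal E(r)=\int_{B_r(x)}\big(|w|^2+\ell^2|\nabla w|^2\big).$$

**The limit problem.** Let $L$ be a Lipschitz constant for $\partial\Omega$, and put

$$a=\frac1{10(1+L)},\qquad Z=\{y=(y',y_3):|y'|<a,\ |y_3|<\tfrac12\}\subset B_1 .$$

For an $L$-Lipschitz function $h$ with $h(0)\le0$, let $U_h=Z\cap\{y_3>h(y')\}$. Since $a(1+3L)<\frac13$, every $U_h$ is star-shaped with respect to the ball of radius $a$ centred at $(0,0,\frac13)$.

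Suppose that $\chi\in W^{1,2}(U_h)$, that $w\in L^2(Z)$ is solenoidal in $Z$ and vanishes outside $U_h$, and that

$$\varrho_*|w|^2\le-w\cdot\nabla\chi,\qquad|\nabla\chi|^2\le-\varrho^*\,w\cdot\nabla\chi\qquad\text{in }U_h.\tag{23}$$

Then there are $C_0,\alpha_0>0$, depending only on $L,\varrho_*,\varrho^*$, with

$$\int_{U_h\cap B_r}|\nabla\chi|^2\le C_0r^{1+2\alpha_0}\int_{U_h}|\nabla\chi|^2\qquad(0<r\le a).\tag{24}$$

Indeed, where $\nabla\chi\ne0$ put $e=\nabla\chi/|\nabla\chi|$, $q=-w/|\nabla\chi|$ and

$$A=(q\cdot e)I+q\otimes e-e\otimes q .$$

Put $A=I$ elsewhere. By (23), $A$ is bounded and uniformly elliptic, and $A\nabla\chi=-w$. So $\operatorname{div}(A\nabla\chi)=0$ in $U_h$, with zero conormal derivative on the graph of $h$. The bi-Lipschitz reflection $y\mapsto(y',2h(y')-y_3)$ extends $\chi$ to a solution of a uniformly elliptic equation in $B_a$. Estimate (24) now follows from the De Giorgi–Nash–Moser Hölder estimate [10, Theorem 8.24] and the inequalities of Caccioppoli and Poincaré.

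Fix $0<\alpha<\min\{\alpha_0,\frac12\}$, and then fix $\sigma\in(0,a)$ so small that

$$C_1\sigma^{1+2\alpha_0}<\sigma^{1+2\alpha},\qquad C_1:=\frac{C_0(\varrho^*)^2}{\varrho_*\min\{1,\varrho_*\}} .$$

**One step of decay.** We claim that there is $\Lambda\ge1$, depending only on $\Omega,\varrho_*,\varrho^*$, such that

$$\mathcal E(\sigma r)\le\sigma^{1+2\alpha}\mathcal E(r)+\Lambda\int_{B_r(x)}|g|^2\qquad\text{whenever }\Lambda\ell\le r\le1/\Lambda.\tag{25}$$

Suppose that (25) fails for $\Lambda=n$, for every $n$. Rescale the offending ball to $B_1$, rotate it, and normalize the solution. For large $n$, the rescaled domain coincides in $B_1$ with $\{y_3>h_n(y')\}$, where $h_n$ is $L$-Lipschitz and $-1\le h_n(0)\le0$. Interior balls correspond to $h_n\equiv-1$. We obtain solutions of

$$\varrho_nw_n-\varepsilon_n^2\Delta w_n+\nabla\chi_n=g_n,\qquad\operatorname{div}w_n=0\qquad\text{in }U_n:=U_{h_n},\tag{26}$$

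with $w_n=0$ below the graph, $\varepsilon_n\to0$, $g_n\to0$ in $L^2(B_1)$, and

$$\int_{B_1}\big(|w_n|^2+\varepsilon_n^2|\nabla w_n|^2\big)=1,\qquad\int_{B_\sigma}\big(|w_n|^2+\varepsilon_n^2|\nabla w_n|^2\big)>\sigma^{1+2\alpha}.\tag{27}$$

Normalize the pressure $\chi_n\in L^2(U_n)$ to have zero mean, and extend it by zero. Testing (26) with the Bogovskii operator of $U_n$, whose bounds are uniform in $n$, gives

$$\Big|\int_{U_n}\chi_nb\Big|\le C\|b\|_{L^{6/5}(U_n)}+C\varepsilon_n\|b\|_{L^2(U_n)} .$$

The choice $b=\chi_n\mathbf 1_X$ yields

$$\|\chi_n\|_{L^2(X)}\le C|X|^{1/3}+C\varepsilon_n\qquad\text{for all measurable }X\subset Z.\tag{28}$$

Along a subsequence, $h_n\to h$ locally uniformly, and $w_n\rightharpoonup w$, $\varrho_nw_n\rightharpoonup f$, $\chi_n\rightharpoonup\chi$ in $L^2(Z)$. The field $w$ is solenoidal in $Z$ and vanishes outside $U:=U_h$. On each ball $B\Subset U$, equation (26) shows that $\nabla\chi_n\to-f$ strongly in $W^{-1,2}(B)$. Hence $\chi\in W^{1,2}(U)$ with $\nabla\chi=-f$, and $\chi_n\to\chi$ in $L^2(B)$ by Nečas' inequality. Estimate (28) excludes concentration near $\partial U$, so $\chi_n\to\chi$ in $L^2(Z)$.

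Now test (26) with $\zeta w_n$, where $\zeta\in C_c^\infty(Z)$:

$$\int_Z\zeta\big(\varrho_n|w_n|^2+\varepsilon_n^2|\nabla w_n|^2\big)=\int_Z\chi_nw_n\cdot\nabla\zeta+o(1)\longrightarrow\int_U\chi w\cdot\nabla\zeta=-\int_U\zeta\,w\cdot\nabla\chi .$$

The last identity uses $\operatorname{div}w=0$ in $Z$ and the density of $C^\infty(\overline U)$ in $W^{1,2}(U)$. So the energy densities on the left converge, as measures in $Z$, to $-w\cdot\nabla\chi\,\mathbf 1_U$. They dominate both $\varrho_*|w_n|^2$ and $|\varrho_nw_n|^2/\varrho^*$. Weak lower semicontinuity therefore gives (23).

In particular $|w|\le|\nabla\chi|/\varrho_*$. Moreover $\int_U|\nabla\chi|^2\le(\varrho^*)^2$ by (27). Using (24), we conclude that

$$\limsup_{n\to\infty}\int_{B_\sigma}\big(|w_n|^2+\varepsilon_n^2|\nabla w_n|^2\big)\le\frac1{\min\{1,\varrho_*\}}\int_{U\cap B_\sigma}(-w\cdot\nabla\chi)\le C_1\sigma^{1+2\alpha_0}.$$

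This contradicts (27) and the choice of $\sigma$, and (25) follows.

**Iteration.** Testing $L_jw=g$ with $w$ gives $\mathcal E(r)\le C\|g\|_6^2$ for all $r$. This settles the case $\max\{r,\Lambda\ell\}\ge1/\Lambda$, since then $r\ge\Lambda^{-2}$.

Put $r_n=\sigma^n/\Lambda$ and $y_n=r_n^{-1-2\alpha}\mathcal E(r_n)$. Since $\int_{B_r}|g|^2\le Cr^2\|g\|_6^2$, inequality (25) implies

$$y_{n+1}\le y_n+Cr_n^{1-2\alpha}\|g\|_6^2\qquad\text{as long as }r_n\ge\Lambda\ell .$$

As $\alpha<\frac12$, these $y_n$ are bounded by $C\|g\|_6^2$. Given $r\ge\ell$ with $\max\{r,\Lambda\ell\}<1/\Lambda$, take the smallest $r_n\ge\max\{r,\Lambda\ell\}$. Then $r_n\le\Lambda r/\sigma$, and

$$\mathcal E(r)\le\mathcal E(r_n)\le Cr^{1+2\alpha}\|g\|_6^2 .$$

Finally, any ball that meets $\Omega$ lies in a ball of twice the radius centred in $\Omega$. This proves Lemma 6. $\square$
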